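\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sW}{\mathsf{W}}

\title{Homogenized Transformers via Barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koubbi, Geshkovski and Rigollet showed that a deep self-attention network with
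independent random weights is weakly approximated, to first order in the
residual step, by a diffusion on a product of spheres. We give a short proof
that tracks only the mean of the token configuration. On a sphere, the distance
from the mean to a point controls the mean square distance to that point. The
equation for the mean therefore closes, and Gr\"onwall's inequality gives the
theorem. No semigroup or flow is differentiated. The proof needs only $C^2$ test
functions and weights with four moments. As complements, we show that the
constant in the theorem must depend on the law of the weights, and we make it
independent of their variance under a moment condition that Gaussian weights
satisfy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The tokens in a transformer can be viewed as interacting particles on the unit
sphere, with depth playing the role of time \cite{GLPR25}. At initialization each
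layer draws new weights, and the particles form a Markov chain. The main theorem
of Koubbi, Geshkovski and Rigollet \cite[Theorem~1]{KGR26} compares this chain
with a stochastic differential equation (SDE) with common noise, the
\emph{homogenized transformer}. It bounds the weak error by a multiple of the
residual step $\eta$.

Their proof has three parts. They estimate five derivatives and a third moment
of the attention field by concentration and martingale inequalities. They match
one step of the chain with an iterated It\^o expansion. Finally, they propagate
the error with a $C^4$ bound on the semigroup of the SDE, imported from the
theory of stochastic flows on manifolds \cite{GKR24}. We ask:

\medskip
\begin{center}
\textit{How much of the law of the tokens must one follow to prove this theorem?}
\end{center}
\medskip

\paragraph{\bf Our contributions.}
It is enough to follow the mean. If a random vector $Y$ and a point $z$ lie on
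the same sphere about the origin, then
\begin{equation}\label{eq:key}
\E|Y-z|^2=2\langle z,\,z-\E Y\rangle .
\end{equation}
By Taylor's formula, $\E f(Y)-f(z)$ is then bounded \emph{linearly} by
$|\E Y-z|$, for every $f\in C^2$. We use this twice. With $f$ equal to the drift,
it closes the equation for the mean, in which the noise does not appear. With $f$
equal to the test function, it turns the bound on the mean into the weak error
bound. The same argument serves for the chain and for the SDE.

This proves \cite[Theorem~1]{KGR26} in full, under weaker hypotheses
(Theorem~\ref{thm:main}). The whole proof is Section~\ref{sec:proof}. It uses
Taylor's formula, Gr\"onwall's inequality, and the fact that an It\^o integral
has mean zero.

Section~\ref{sec:scale} is not needed for that proof. It examines what happens
when the variance of the weights grows as $\eta\to0$. The estimate can then fail
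(Proposition~\ref{prop:counter}). It survives under an additional moment
condition (Theorem~\ref{thm:scale}), which also gives the long-time Gaussian
estimate of \cite{KGR26}.

\medskip
\paragraph{\bf Related work.}
The usual proofs of first-order weak estimates differentiate a semigroup or a
flow in the initial point; see \cite{LTE19} for stochastic modified equations.
Two such proofs are closest to our setting. Feng, Li and Liu \cite{FLL18} treat
stochastic gradient descent, and online principal component analysis on the
sphere, through $C^4$ bounds on the discrete semigroup. They point out that a
diffusion of size $\sqrt\eta$ can be changed, or dropped, without affecting the
first-order rate. Gess, Kassing and Rana \cite[Theorem~1.1]{GKR24} compare
Riemannian stochastic gradient descent with the gradient flow, through $C^2$
bounds on that flow. The idea of passing through the deterministic trajectory is
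thus not ours. What we add is that \eqref{eq:key} makes these derivative bounds
unnecessary.

Identity \eqref{eq:key} is classical. It is the reason why $1,\cos,\sin$ suffice
as test functions in Korovkin's theorem on the circle, and
Lemma~\ref{lem:bary} is an estimate of Korovkin type; see the survey
\cite{Alt10}. Elementary proofs of mean-field limits from differential
inequalities for moments are due to Armbruster and Beck; see \cite{Arm16}. There
one also follows the variance, which the sphere gives us for free.

For other random transformers, Fedorov et al.\ \cite{FSE26} prove convergence in
distribution when only the value matrices are random. Agazzi et al.\
\cite{ABM26} prove pathwise bounds by coupling when the noise comes from
perceptron blocks.

\section{Main results}

\subsection{Setup}
We recall the model of \cite{KGR26}. Fix $d\ge2$, $n\ge1$ and $\beta\ge0$, and
let $\cM=(\mathbb S^{d-1})^n\subset\R^{nd}$. A head with parameters
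$\bth=(\bV,\bA)\in(\R^{d\times d})^2$ acts on $X=(x_1,\dots,x_n)$ by
\[
B_{\bth}(X)_i=\bV m_{\bA}(X)_i,\qquad
m_{\bA}(X)_i=\frac{\sum_{j}e^{\beta\langle \bA x_i,x_j\rangle}x_j}
{\sum_{j}e^{\beta\langle \bA x_i,x_j\rangle}} .
\]
On $\cM$ we have $|B_{\bth}(X)_i|\le\|\bV\|$. Let the $\bth_h^\ell$ be i.i.d.\
with law $\rho_*$. Starting from a given $X^0\in\cM$, a network with $H$ heads
and $L$ layers computes
\begin{equation}\label{eq:chain}
X^{\ell+1}=\sN\big(X^\ell+U^\ell(X^\ell)\big),\qquad
U^\ell=\frac{\eta}{H}\sum_{h=1}^H B_{\bth_h^\ell}.
\end{equation}
Here $\sN$ normalizes each of the $n$ blocks, and sends a zero block to some
fixed unit vector. Put $X^\eta(t)=X^{\lfloor t/\eta\rfloor}$ and $t_L=\eta L$.

\subsection{Homogenization}
Let $\sP_X$ act on the $i$-th block by $\sP_{x_i}=I_d-x_ix_i^\top$. With
expectations over $\bth\sim\rho_*$, set $\xi_{\bth}=B_{\bth}-\E B_{\bth}$ and
\begin{gather*}
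b(X)=\sP_X\,\E B_{\bth}(X),\qquad G(X,\bth)=\sP_X\,\xi_{\bth}(X),\qquad
c(X)_i=x_i\,\E|G(X,\bth)_i|^2,\\
\sigma^2=\max_{X\in\cM}\max_i\E|G(X,\bth)_i|^2,\qquad
\alpha=\frac{\eta\sigma^2}{H}.
\end{gather*}
The homogenized transformer is the $\cM$-valued solution of the It\^o equation
\begin{equation}\label{eq:sde}
\de X(t)=\Big(b-\frac{\eta}{2H}\,c\Big)(X(t))\,\de t
+\sqrt{\frac{\eta}{H}}\int G(X(t),\bth)\,\sW(\de\bth,\de t)
\end{equation}
with $X(0)=X^0$, where $\sW$ is a cylindrical Wiener process on $L^2(\rho_*)$.
This is the equation of \cite[Theorem~1]{KGR26}, where $\eta/H$ is written as
$\alpha/\sigma^2$. Its well-posedness is standard and is recalled in
Appendix~\ref{app:toolkit}. The hypothesis made in \cite{KGR26} is the following.

\begin{assumption}\label{ass}
The matrices $\bV$ and $\bA$ are independent, and $\bA-\E\bA=\bW\bW'^\top$. For
some $K>0$, the entries of $\bV-\E\bV$ are independent and subGaussian with
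variance proxy $K\sigma_{\bV}^2$, and so are those of $\bW,\bW'$, with variance
proxy $K\sigma_{\bA}^2$.
\end{assumption}

It implies that $\|\bV\|$ and $\|\bA\|$ have moments of all orders. We need only
the fourth.

\begin{theorem}\label{thm:main}
Suppose that $\E\|\bV\|^4+\E\|\bA\|^4\le M<\infty$. There is
$C_0=C_0(n,d,\beta,M)\ge1$ such that for all $\eta>0$, $H,L\ge1$, $X^0\in\cM$ and
$\varphi\in C^2(\cM)$,
\[
\sup_{t\in[0,t_L]}\big|\E\varphi(X(t))-\E\varphi(X^\eta(t))\big|
\le C_0\|\varphi\|_{C^2}\,e^{C_0t_L}\,\eta\,(t_L+1).
\]
In particular, under Assumption~\ref{ass} and for $\varphi\in C^4(\cM)$, the
left-hand side is at most
\begin{equation}\label{eq:source}
Ce^{Ct_L}\,\eta\,(t_L+1)\max(1,\alpha),
\end{equation}
where $C$ depends on $\|\varphi\|_{C^4}$ but not on $\eta,\alpha,L$ or $H$.
\end{theorem}

The last sentence is \cite[Theorem~1]{KGR26}. It follows from the first bound by
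taking $C=C_0\max(1,\|\varphi\|_{C^2})$. The proof is in
Section~\ref{sec:proof}. Random initial data, independent of the weights and of
$\sW$, are covered by conditioning.

\begin{remark}\label{rem:sharp}
The order $\eta$ is optimal when $b(X^0)\ne0$. Indeed $X^\eta(\eta/2)=X^0$,
whereas $\E X(\eta/2)=X^0+\frac\eta2b(X^0)+O(\eta^2)$. After its theorem,
\cite{KGR26} also mentions a rate $\eta\max(\eta,\alpha)$ for an equation whose
drift is modified by $O(\eta)$. We do not prove that refinement. The same
computation shows that it cannot hold uniformly in $t$ when $b(X^0)\neq0$.
\end{remark}

\subsection{Weights of varying scale}
The constant in \eqref{eq:source} depends on $\rho_*$, and for a given $\rho_*$
one has $\alpha\le\sigma^2\eta$. The proof in \cite{KGR26} relies on this too:
its Lemma~2 bounds a remainder of size $(\eta\alpha)^{3/2}$ by
$C\eta^2\max(\eta,\alpha)$. One might hope that a single constant works for all
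$\sigma_{\bV}$, so that $\alpha$ could stay of order one as $\eta\to0$. Under
Assumption~\ref{ass} this is false.

\begin{proposition}\label{prop:counter}
Let $d=2$ and $H=1$, and fix an admissible law for $\bA$. There are $X^0\in\cM$,
a linear function $\varphi$, and constants $K,c_0>0$ with the following property.
For every small $\eta$ there are a depth $L\le1/\eta$ and a law satisfying
Assumption~\ref{ass}, with $\E\bV=0$, $\sigma_{\bV}=\eta^{-1/2}$ and $\alpha=1$,
such that
\[
\big|\E\varphi(X(t_L))-\E\varphi(X^\eta(t_L))\big|\ge c_0\sqrt\eta .
\]
\end{proposition}

The example uses skewed entries. For unskewed entries of equal variance, the
uniform statement does hold.

\begin{theorem}\label{thm:scale}
In addition to Assumption~\ref{ass}, suppose that the entries of $\bV-\E\bV$ have
variance $\sigma_{\bV}^2$ and third moment zero. Put
$\lambda=\|\E\bV\|+\alpha$. Then for all $\varphi\in C^4(\cM)$,
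\[
\sup_{t\in[0,t_L]}\big|\E\varphi(X(t))-\E\varphi(X^\eta(t))\big|
\le C\|\varphi\|_{C^4}\,e^{C\lambda t_L}\,\eta\lambda ,
\]
where $C$ depends only on $n,d,\beta,K$ and the law of $\bA$.
\end{theorem}

When $\|\E\bV\|$ and $\alpha$ stay bounded, this is \eqref{eq:source} with a
constant free of $\sigma_{\bV}$. For centered Gaussian weights $\lambda=\alpha$,
and we recover the bound of \cite[Corollary~1]{KGR26} for \eqref{eq:sde}, which
is useful up to times of order $1/\alpha$. Both complements are proved in
Section~\ref{sec:scale}.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.
The letter $C$ and the symbol $O(\cdot)$ stand for constants with the dependence
allowed in the statement being proved.

All derivatives are Euclidean. Fix a smooth cutoff $\chi$ on $\R^{nd}$, equal to
$1$ on $\cM$ and supported in $\{\frac12<|x_i|<2\text{ for all }i\}$. We replace
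$m_{\bA}$ by $\chi m_{\bA}$, and we extend a test function $\varphi$ as
$\chi\cdot(\varphi\circ\sN)$. Nothing changes on $\cM$, and the $C^k$ norm of the
extension is at most $C\|\varphi\|_{C^k(\cM)}$. From now on, $C^k$ norms are
taken over $\R^{nd}$.

\part*{Proofs}

\section{The homogenized model}\label{sec:proof}

\subsection{Preliminary lemmas}
The first lemma carries the argument. The second collects two calculus facts.

\begin{lemma}\label{lem:bary}
Let $Y$ be a random point of $\cM$ and let $z\in\cM$. For every $C^2$ map $f$ on
$\R^{nd}$, scalar or vector valued,
\[
|\E f(Y)-f(z)|\le\big(\|Df\|_\infty+\sqrt n\,\|D^2f\|_\infty\big)\,|\E Y-z| .
\]
\end{lemma}

\begin{proof}
Taylor's formula at $z$ gives
\[
|\E f(Y)-f(z)|\le\|Df\|_\infty|\E Y-z|+\tfrac12\|D^2f\|_\infty\,\E|Y-z|^2 .
\]
Since $|Y|=|z|=\sqrt n$, we have $|Y-z|^2=2\langle z,z-Y\rangle$. Hence
$\E|Y-z|^2\le2\sqrt n\,|\E Y-z|$.
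\end{proof}

\begin{lemma}\label{lem:calc}
{\rm(i)} For $k\le4$, $\|m_{\bA}\|_{C^k}\le C(1+\|\bA\|)^k$. Consequently
$\|b\|_{C^2}\le C$.

{\rm(ii)} For $X\in\cM$ and all $U\in\R^{nd}$,
$|\sN(X+U)-X-\sP_XU|\le C|U|^2$.
\end{lemma}

\begin{proof}
(i) The softmax $p:\R^n\to[0,1]^n$ satisfies
$\partial_kp_j=p_j(1_{j=k}-p_k)$. Each of its derivatives is thus a polynomial in
$p$, and so is bounded. The scores $\beta\langle\bA x_i,x_j\rangle$ are quadratic
in $X$, with derivatives $O(\|\bA\|)$ on the support of $\chi$. The chain rule
gives the first bound. Since $\E[\|\bV\|(1+\|\bA\|)^2]\le C$ by Cauchy--Schwarz,
we may differentiate twice under the expectation that defines $b$.

(ii) For $|U|\le\frac12$ this is Taylor's formula, because $D\sN(X)=\sP_X$. For
$|U|>\frac12$ the left-hand side is at most $2\sqrt n+|U|\le C|U|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection*{Step 1. The equation for the mean}
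We claim that both $Y=X$ and $Y=X^\eta$ satisfy
\begin{equation}\label{eq:mean}
\Big|\E Y(t)-X^0-\int_0^t\E\,b(Y(s))\,\de s\Big|\le C\eta(t+1),\qquad t\ge0.
\end{equation}

For $Y=X$, take expectations in \eqref{eq:sde}. On $\cM$ we have
$\E|G(\cdot,\bth)_i|^2\le\E\|\bV\|^2$. So the stochastic integral has mean zero,
and $|c|\le\sqrt n\,\E\|\bV\|^2$. The left-hand side of \eqref{eq:mean} is
therefore at most $C\eta t/H$.

For $Y=X^\eta$, recall that the field $U^\ell$ is independent of $X^\ell$. Hence
\[
\E\big[\sP_{X^\ell}U^\ell(X^\ell)\big]=\eta\,\E\,b(X^\ell),\qquad
\E|U^\ell(X^\ell)|^2\le n\eta^2\,\E\|\bV\|^2 ,
\]
and Lemma~\ref{lem:calc}(ii) gives
\[
\E X^{\ell+1}-\E X^\ell=\eta\,\E\,b(X^\ell)+O(\eta^2)
=\int_{\ell\eta}^{(\ell+1)\eta}\E\,b(X^\eta(s))\,\de s+O(\eta^2).
\]
Sum over $\ell<\lfloor t/\eta\rfloor$. The errors add up to $O(\eta t)$, and the
missing piece of the integral is at most $\eta\|b\|_\infty$. This proves
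\eqref{eq:mean}.

\subsubsection*{Step 2. Closing the equation}
Let $z$ solve $\dot z=b(z)$ with $z(0)=X^0$. It stays in $\cM$, because $b$ is
Lipschitz and tangent to $\cM$. For either choice of $Y$, put
$e(t)=|\E Y(t)-z(t)|$. By \eqref{eq:mean} and Lemma~\ref{lem:bary} with $f=b$,
\begin{align*}
e(t)&\le C\eta(t+1)+\int_0^t\big|\E\,b(Y(s))-b(z(s))\big|\,\de s\\
&\le C\eta(t+1)+C\int_0^te(s)\,\de s .
\end{align*}
Gr\"onwall's inequality yields $e(t)\le C\eta(t+1)e^{Ct}$. Now
Lemma~\ref{lem:bary} with $f=\varphi$ gives
\[
|\E\varphi(Y(t))-\varphi(z(t))|\le C\|\varphi\|_{C^2}\,e^{Ct}\,\eta(t+1).
\]
Add this bound for $Y=X$ to the one for $Y=X^\eta$. \qed

\section{Weights of varying scale}\label{sec:scale}

Here we need two more terms of the normalization. For $|x|=1$, expand
$(x+u)(1+2\langle x,u\rangle+|u|^2)^{-1/2}$ to third order in $u$. This gives the
polynomial
\begin{equation}\label{eq:T}
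T(x,u)=\sP_xu-\langle x,u\rangle\sP_xu-\tfrac12|\sP_xu|^2x+T_3(x,u),
\end{equation}
where $T_3$ is polynomial in $x$ and homogeneous of degree three in $u$. We let
$T$ act block by block. As in Lemma~\ref{lem:calc}(ii), separating small and
large $U$ shows that
\begin{equation}\label{eq:Terr}
|\sN(X+U)-X-T(X,U)|\le C|U|^4,\qquad X\in\cM,\ U\in\R^{nd}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:counter}}
Write $\eta=\varepsilon^2$ and take $\bV=\varepsilon^{-1}\Xi$. The entries of
$\Xi$ are i.i.d., equal to $2$ with probability $\frac15$ and to $-\frac12$
otherwise. Their first three moments are $0,1,\frac32$. Then $b=0$ and
$\E|G(X,\bth)_i|^2=\varepsilon^{-2}\E|m_{\bA}(X)_i|^2\le\varepsilon^{-2}$, with
equality when all tokens coincide. So $\alpha=1$.

Start all tokens at $e_1=(1,0)$, and let $\varphi(X)$ be the second coordinate of
$x_1$. The tokens remain equal in both models; for the SDE this follows from
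uniqueness and permutation symmetry. Their common position $x(t)$ in
\eqref{eq:sde} has drift $-x(t)/2$. Hence $\E x(t)=e^{-t/2}e_1$ and
$\E\varphi(X(t))=0$.

In the chain, the common position obeys
$x^{\ell+1}=\sN(x^\ell+\varepsilon\Xi^\ell x^\ell)$. For $|x|=1$ the vector
$\Xi x$ is centered with identity covariance. By \eqref{eq:T} and
\eqref{eq:Terr}, $y_\ell=\E\varphi(X^\ell)$ satisfies
\[
y_{\ell+1}=(1-\varepsilon^2/2)\,y_\ell+\varepsilon^3\,\E\psi(x^\ell)
+O(\varepsilon^4),
\]
where the polynomial $\psi(x)$ is the second coordinate of $\E T_3(x,\Xi x)$. The
second coordinate of $T_3(e_1,u)$ is $u_1^2u_2-\frac12u_2^3$, so
$\psi(e_1)=-\frac34$.

Lemma~\ref{lem:calc}(ii) gives $|\E x^\ell-e_1|\le C\ell\varepsilon^2$. By
Lemma~\ref{lem:bary} applied to a cutoff of $\psi$, there is $t_0\in(0,1]$,
independent of $\varepsilon$, such that $\E\psi(x^\ell)\le-\frac12$ whenever
$\ell\le L:=\lfloor t_0/\varepsilon^2\rfloor$. For these $\ell$ and small
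$\varepsilon$, we get $y_{\ell+1}\le(1-\varepsilon^2/2)y_\ell-\varepsilon^3/4$.
Since $y_0=0$,
\[
y_L\le-\frac\varepsilon2\Big(1-(1-\varepsilon^2/2)^L\Big).
\]
The bracket tends to $1-e^{-t_0/2}>0$, and $\varepsilon=\sqrt\eta$. \qed

\subsection{Proof of Theorem \ref{thm:scale}}
The noise may now be of order one, so the mean no longer suffices. We follow the
discrete semigroup method of \cite{FLL18}. To handle unbounded increments of size
$\sqrt\eta$, we measure derivatives in a Euclidean norm. Let $Jf(X)$ be the
vector of all partial derivatives of $f$ at $X$ of order at most four, and put
$\|f\|_*=\sup_X|Jf(X)|$. Let $\delta=\eta\lambda$. We assume $\delta\le1$, since
the theorem is trivial otherwise.

\subsubsection*{Step 1. Moments}
Evaluating $G$ where all tokens coincide gives
$\sigma^2\ge(d-1)\sigma_{\bV}^2$. Thus
\begin{equation}\label{eq:delta}
\eta\|\E\bV\|\le\delta,\qquad \eta^2\sigma_{\bV}^2/H\le\delta .
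\end{equation}
Split the field $U=U^0$ of one layer as $U=\bar U+Z$, where
\[
\bar U=\frac\eta H\sum_{h}(\E\bV)\,m_{\bA_h},\qquad
Z=\frac\eta H\sum_h(\bV_h-\E\bV)\,m_{\bA_h}.
\]
For $p\ge2$ and i.i.d.\ centered vectors $\zeta_h$, the Marcinkiewicz--Zygmund
inequality \cite[Section~10.3]{CT97} gives
$\|\sum_{h\le H}\zeta_h\|_{L^p}\le C_p\sqrt H\,\|\zeta_1\|_{L^p}$. Together with
\eqref{eq:delta} and Lemma~\ref{lem:calc}(i), this yields
$\|J\bar U(X)\|_{L^p}\le C_p\delta$ and $\|JZ(X)\|_{L^p}\le C_p\sqrt\delta$,
uniformly in $X$. As $Z$ is centered,
\begin{equation}\label{eq:jets}
|\E JU(X)|\le C\delta,\qquad \E|JU(X)|^p\le C_p\delta^{p/2}\quad(p\ge2).
\end{equation}
Now fix $X\in\cM$ and condition on the $\bA_h$. Then $\bar U$ is deterministic,
$Z$ and $Z^{\otimes3}$ have mean zero, and each block $Z_i$ has covariance
proportional to $I_d$. Using also $|\E U|\le C\delta$ and the independence of the
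heads, we obtain
\begin{equation}\label{eq:moments}
\begin{gathered}
\E U^{\otimes2}=\frac{\eta^2}{H}\,\E\xi_{\bth}^{\otimes2}+O(\delta^2),\qquad
\E U^{\otimes3}=O(\delta^2),\\
\sP_{x_i}\E[U_iU_i^\top]x_i=O(\delta^2).
\end{gathered}
\end{equation}

\subsubsection*{Step 2. Stability}
On all of $\R^{nd}$, let $\Phi(X)=X+T(X,U(X))$ and $Qf=\E[f\circ\Phi]$. We claim
that
\begin{equation}\label{eq:stab}
\|Qf\|_*\le(1+C\delta)\|f\|_* .
\end{equation}
By the chain rule, $J(f\circ\Phi)(X)=(I+S)\,(Jf)(\Phi(X))$. The entries of the
matrix $S$ are polynomials in $X$ and $JU(X)$ that vanish when $JU(X)=0$. In
particular $S=0$ off the support of $\chi$, and \eqref{eq:jets} gives
$\|\E S\|+\E\|S\|^2\le C\delta$. Lemma~\ref{lem:calc}(i) allows us to
differentiate under the expectation. For any unit vector $w$, Cauchy--Schwarz
then gives
\[
\langle w,JQf(X)\rangle\le\|f\|_*\,\E|w+S^\top w|
\le\|f\|_*\big(1+2\|\E S\|+\E\|S\|^2\big)^{1/2},
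\]
which proves \eqref{eq:stab}.

\subsubsection*{Step 3. Consistency}
Let $\|f\|_*\le1$. By \eqref{eq:Terr} and \eqref{eq:jets},
\begin{equation}\label{eq:cons1}
\E f(X^{\ell+1})=\E\,Qf(X^\ell)+O(\delta^2).
\end{equation}
The generator of \eqref{eq:sde} is
\[
\sL f=Df\Big[b-\frac{\eta}{2H}c\Big]+\frac{\eta}{2H}\,\E\,D^2f[G,G].
\]
For $X\in\cM$, the bounded function $u\mapsto f(X+T(X,u))$ differs from its cubic
Taylor polynomial by at most $C|u|^4$, for all $u$. Insert $u=U(X)$ and use
\eqref{eq:T}:
\begin{align*}
Qf={}&f+Df[\sP_X\E U]+\tfrac12\E\,D^2f[\sP_XU,\sP_XU]\\
&-\sum_i\Big\langle\nabla_{x_i}f,\ \tfrac12\E|\sP_{x_i}U_i|^2x_i
+\sP_{x_i}\E[U_iU_i^\top]x_i\Big\rangle
+O\big(|\E U^{\otimes3}|+\E|U|^4\big).
\end{align*}
By \eqref{eq:jets} and \eqref{eq:moments}, this says that
$Qf=f+\eta\sL f+O(\delta^2)$ on $\cM$.

By Lemma~\ref{lem:calc}(i) and \eqref{eq:delta}, the coefficients of $\eta\sL$
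have $C^2$ norm at most
\[
C\Big(\eta\|\E\bV\|+\frac{\eta^2}{H}\big(\|\E\bV\|^2+\sigma_{\bV}^2\big)\Big)
\le C\delta .
\]
Hence $|\eta\sL f|\le C\delta$ and $|\eta^2\sL^2f|\le C\delta^2$. It\^o's formula,
applied to $f$ and then to $\sL f$, gives
\begin{equation}\label{eq:cons2}
\E f(X(t+\eta))=\E(f+\eta\sL f)(X(t))+O(\delta^2)=\E\,Qf(X(t))+O(\delta^2).
\end{equation}

\subsubsection*{Step 4. Iteration}
Let $D_\ell=\sup_{\|f\|_*\le1}|\E f(X^\ell)-\E f(X(\ell\eta))|$, a distance of
Zolotarev type. Then $D_0=0$, and \eqref{eq:stab}, \eqref{eq:cons1} and
\eqref{eq:cons2} give
\[
D_{\ell+1}\le(1+C\delta)D_\ell+C\delta^2 .
\]
So $D_\ell\le\delta e^{C\delta\ell}\le\eta\lambda e^{C\lambda t_L}$ for
$\ell\le L$. Between two grid times $X^\eta$ is constant, while $\E f(X(t))$
moves by at most $\|\eta\sL f\|_\infty\le C\delta$. \qed

\appendix
\section{Toolkit}\label{app:toolkit}

We check that \eqref{eq:sde} is well posed on $\cM$ under the hypothesis of
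Theorem~\ref{thm:main}. We have $\E[\|\bV\|^2(1+\|\bA\|)^2]<\infty$. By
Lemma~\ref{lem:calc}(i), the maps $b$, $c$ and
$X\mapsto G(X,\cdot)\in L^2(\rho_*;\R^{nd})$ are therefore bounded and Lipschitz
on $\R^{nd}$. For such coefficients, Picard iteration gives a unique global
strong solution \cite[Chapter~7]{DPZ14}.

Let $q_i=1-|x_i|^2$. Since $\langle x_i,\sP_{x_i}v\rangle=q_i\langle x_i,v\rangle$,
It\^o's formula gives
\begin{align*}
\de q_i={}&-q_i\Big(2\langle x_i,\E B_{\bth}(X)_i\rangle
+\frac\eta H\,\E|G(X,\bth)_i|^2\Big)\de t\\
&-2q_i\sqrt{\frac\eta H}\int\langle x_i,\xi_{\bth}(X)_i\rangle\,
\sW(\de\bth,\de t),
\end{align*}
where $\E$ acts on $\bth$ only. This equation is linear in $q_i$ with bounded
coefficients, and $q_i(0)=0$. Hence $q_i\equiv0$, and the solution stays in
$\cM$.

\end{document}
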